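\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\vol}{vol}
\newcommand{\RTr}{{}^R\!\Tr}
\newcommand{\RStr}{{}^R\mathrm{Str}\,}
\newcommand{\RInd}{{}^R\!\Ind}
\newcommand{\Rint}{{}^R\!\!\int}
\newcommand{\Pff}{\mathrm{Pff}}
\newcommand{\bM}{\overline M}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\tx}{\tilde x}
\newcommand{\ot}{\mathbin{\hat\otimes}}

\title[Renormalized index without a spectral gap]{A renormalized index theorem for edge metrics without a spectral gap}
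\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a renormalized Atiyah--Patodi--Singer theorem for Dirac operators of complete edge metrics that need not have closed range. The renormalized supertrace of the heat kernel converges, and its limit is the mean of two weighted renormalized indices. Neither of the two hypotheses used can be dropped. Our results cover the Gauss--Bonnet and signature operators of every exact edge metric, and twisted spin Dirac operators whose vertical null spaces have constant dimension. We also obtain a renormalized signature theorem for Poincar\'e--Einstein manifolds, and we correct and sharpen Albin's renormalized Gauss--Bonnet theorem.
\end{abstract}

\maketitle

\section{Introduction}

The index theorem of Atiyah, Patodi and Singer \cite{APS} does not require the Dirac operator $\eth$ of a manifold with a cylindrical end to have closed range. In the form given to it by Melrose \cite{Melrose}, one lets $\eth^+$ act on sections with a small exponential weight. The index depends only on the sign of the weight, and its two values are
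\[
\Ind_\pm(\eth)=\int AS-\tfrac12(\eta\mp h).
\]
Here $AS$ is the Atiyah--Singer integrand, and $\eta$ and $h$ are the eta invariant and the nullity of the operator on the cross-section. As $t\to\infty$, the regularized supertrace of the heat kernel tends to the mean of these two indices.

Albin \cite{Albin} carried the heat equation method over to complete edge metrics, a class that contains the Poincar\'e--Einstein metrics. Traces now diverge and null spaces can be infinite dimensional, so both are renormalized by taking finite parts. His formula is
\begin{equation}\label{albin}
\Rint AS-\tfrac12{}^R\eta=\lim_{t\to\infty}S(t),\qquad S(t)=\RStr e^{-t\eth^2},
\end{equation}
where by definition $-\frac12{}^R\eta=\int_0^\infty S'(t)\,dt$. To turn \eqref{albin} into an index theorem one has to show that the limit exists and identify it. This is addressed in \cite{Albin} only for operators with closed range, which excludes the spin Dirac operator of hyperbolic space. The computation of ${}^R\eta$, apart from the Gauss--Bonnet case, was deferred to joint work with Mazzeo that to our knowledge has not appeared.

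Bohlen and Schrohe \cite{BS} extended \eqref{albin} to Lie manifolds. They take the limit as the definition of the index and identify it for certain Fredholm operators. Fredholm index formulas for related fibered geometries, involving the eta form of \cite{BC}, are proved in \cite{LMP,AG}. Among non-Fredholm results, Guillarmou, Moroianu and Park \cite{GMP} relate the spin Dirac operator of an asymptotically hyperbolic metric at zero energy to the Calder\'on projector, and Kevo \cite{Kevo} gives a heat trace formula for Callias operators on odd-dimensional hyperbolic space. The $L^2$ harmonic forms of edge metrics are studied in \cite{MazzeoHodge,HM}.

\subsection{Summary and statement of results}

Let $M$ be the interior of a compact manifold $\bM$ of even dimension $m$, whose boundary fibers as $F-\partial M\xrightarrow{\phi}B$ with $b=\dim B\ge1$. Let $x$ be a boundary defining function and put $r=-\log x$. An \emph{exact edge metric} is given on a collar by
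\[
g=\frac{dx^2}{x^2}+g_x,\qquad g_x=\frac{\phi^*g_B}{x^2}+g_F+O(x).
\]
Here $g_x$ is a family of metrics on $\partial M$, the tensor $g_F$ on $\partial M$ is positive on the fibers, and the error is $x$ times a smooth edge tensor. The metric is of \emph{product type} if the error vanishes. If $F$ is a point it is \emph{asymptotically hyperbolic}, and we write $x^2g_x=h_x\sim\sum x^kh_k$.

The finite part and the coefficient of $\log(1/\varepsilon)$ in $\int_{x>\varepsilon}\tr T(p,p)$ are denoted by $\RTr T$ and $\Res T$. The renormalized dimension of a subspace of $L^2$ is the renormalized trace of the orthogonal projection onto it, and $\RInd(\eth)={}^R\!\dim\ker\eth^+-{}^R\!\dim\ker\eth^-$. We write $\eth_\delta$ for the odd self-adjoint operator with $\eth_\delta^+=x^\delta\eth^+x^{-\delta}$. Thus $\RInd(\eth_\delta)$ is the renormalized index of $\eth^+$ on $x^{-\delta}L^2$.

Over a point $y\in B$ and at frequency $\xi\in T_y^*B$, a generalized Dirac operator is modeled by the operators $\pm\partial_r+A_0(y)+e^{-r}a(y,\xi)$ on $\R\times F$. Here $A_0(y)$ is a self-adjoint elliptic operator on $F$ and $a$ is Clifford multiplication; see \S\ref{sec:edge}. We consider two conditions.
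\begin{itemize}
\item[(H1)] The dimension of $\ker A_0(y)$ is locally constant on $B$.
\item[(H2)] For $\xi\ne0$ the two model operators are injective on $L^2(\R\times F)$.
\end{itemize}

\begin{theorem}\label{main}
Let $\eth$ be a generalized Dirac operator of an exact edge metric.
\begin{itemize}
\item[(a)] If $\eth$ has closed range, then $\RInd(\eth)$ exists and $S(t)=\RInd(\eth)+O(e^{-ct})$ for some $c>0$. Hence $\RInd(\eth)=\Rint AS-\frac12{}^R\eta$.
\item[(b)] If \textup{(H1)} and \textup{(H2)} hold, then $\eth_\delta$ has closed range for small $\delta\neq0$, and the limits
\[
\RInd_\pm(\eth)=\lim_{\delta\to0^\pm}\RInd(\eth_\delta),\qquad
{}^Rh=\lim_{t\to\infty}\sqrt{4\pi t}\,\Res e^{-t\eth^-\eth^+}
\]
exist. Moreover $S(t)=\frac12\big(\RInd_+(\eth)+\RInd_-(\eth)\big)+O(t^{-1/2})$, and
\[
\RInd_\pm(\eth)=\Rint AS-\tfrac12\big({}^R\eta\mp{}^Rh\big).
\]
\item[(c)] Neither hypothesis in \textup{(b)} can be dropped. For each of them there is a twisted spin Dirac operator of a product type metric which satisfies that hypothesis and has $|S(t)|\to\infty$.
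\end{itemize}
\end{theorem}

Part (b) is the main result. Part (a) is stated in \cite[Lemma 6.1]{Albin}. (Numbers refer to the arXiv version.) The argument there gives uniform convergence on the diagonal, which does not control a finite part. It also takes the projection to be polyhomogeneous, which in \cite{MazzeoEdge} requires constant indicial roots. We give a proof that needs no such assumption.

\begin{corollary}\label{classical}
For the Gauss--Bonnet and signature operators of any exact edge metric, Theorem~\ref{main}\textup{(a)} applies if $b$ is odd, and \textup{(b)} applies if $b$ is even. Part \textup{(b)} also applies to the spin Dirac operator twisted by a Hermitian connection smooth on $\bM$, provided that the null spaces of the vertical Dirac operators have constant dimension. This proviso is automatic if $F$ is a point.
\end{corollary}

Next we turn to ${}^R\eta$. Say that $g$ is \emph{even to order $k$} if it differs by an edge tensor of size $O(x^{k+1})$ from an exact edge metric for which $x^2g_x$ is a smooth function of $x^2$. Product type metrics are even to all orders.

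\begin{theorem}\label{GB}
Let $\eth_{GB}$ be the Gauss--Bonnet operator.
\begin{itemize}
\item[(i)] If $b$ is odd and $g$ is even to order $b$, then for all $t>0$
\[
S(t)=\RInd(\eth_{GB})=\Rint\Pff=\chi(M).
\]
\item[(ii)] If $g$ is asymptotically hyperbolic and even to order $m-2$, then
\[
\RInd(\eth_{GB})=\chi(M)+\frac\tau m,\qquad \Rint\Pff=\chi(M)-(m-2)\tau,
\]
where
$\displaystyle\tau=\frac{(-1)^{m/2}}{(m-1)\vol(\mathbb S^m)}\int_{\partial M}\tr_{h_0}h_{m-1}\,\mathrm{dvol}_{h_0}$.
\item[(iii)] For every even $b$ with $0<b<m$ there is a product type metric with $\Rint\Pff={}^R\eta=0$ and $\RInd(\eth_{GB})=-(-1)^{b/2}\binom b{b/2}$.
\end{itemize}
\end{theorem}

The identity $\RInd(\eth_{GB})=\Rint\Pff$ is asserted in \cite[Theorem 1.3 and Corollary 8.1]{Albin} for all edge metrics with $b>0$ and all conformally compact metrics. Parts (ii) and (iii) show that this is too strong. The vanishing statement \cite[Theorem 7.1]{Albin} fails when $\tau\ne0$, and the spectral gap used there is absent when $b$ is even. The main application in \cite{Albin}, to Poincar\'e--Einstein metrics, is correct, since these are even to order $m-2$ and have $\tr h_{m-1}=0$ \cite{Graham}. Part (i) also evaluates the boundary integral left in \cite[Theorem 1.4]{Albin}.

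\begin{theorem}\label{umbilic}
Let $g$ be asymptotically hyperbolic, and suppose that the boundary is umbilic, that is, $h_1$ is pointwise a multiple of $h_0$. Let $\eth$ be the spin Dirac or signature operator, twisted by a Hermitian connection smooth on $\bM$. Then for every $t>0$ the pointwise supertrace of $e^{-t\eth^2}$ is integrable and $S(t)=\int AS$. In particular ${}^R\eta=0$.
\end{theorem}

\begin{corollary}\label{PE}
Let $(M,g)$ be an oriented Poincar\'e--Einstein manifold, with $x^2g$ smooth on $\bM$ and $4\mid m$. The spaces $\mathcal H^\pm$ of self-dual and anti-self-dual $L^2$ harmonic forms satisfy
\[
{}^R\!\dim\mathcal H^+-{}^R\!\dim\mathcal H^-=\int_ML=\operatorname{sign}(M)+\eta(\partial M,h_0).
\]
If $M$ is spin, its Dirac operator has $\RInd_+(\eth)=\RInd_-(\eth)=\int_M\hat A$.
\end{corollary}

\subsection{Other fibrations}

For spin Dirac operators of product type with $b=1$, we show in \S\ref{sec:circle} that ${}^R\eta$ is given by the Bismut--Freed form. For a general fibration we do not obtain a closed formula for ${}^R\eta$. We show only that $S'(t)$ is local on the base. Nor do we evaluate ${}^R\eta$ for the operators of Theorem~\ref{umbilic} when the boundary is not umbilic.

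\section{The Edge Calculus and the Heat Kernel}\label{sec:edge}

\subsection{Dirac operators}

In coordinates $y$ on $B$ and $z$ on $F$, the edge vector fields are spanned by $x\partial_x$, $x\partial_y$ and $\partial_z$. They are the sections of a bundle ${}^eT\bM$ on which $g$ is a smooth metric. The metric is complete and has bounded geometry, and multiplication by $x$ is compact from the Sobolev space $H^1_e$ of $g$ to $L^2$.

A generalized Dirac operator is $\eth=c\circ\nabla$, acting on a Hermitian Clifford module $E=E^+\oplus E^-$ over ${}^eT^*\bM$ with grading $\gamma$. The Hermitian Clifford connection $\nabla$ is required to have smooth coefficients along edge vector fields and along $\partial_x$. The Levi-Civita connection has this property by the Koszul formula.

On the collar, trivialize $E$ by parallel transport in $x$, identify $E^-$ with $E^+$ by $c(dr)$, and absorb the volume density into the sections. Then
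\begin{equation}\label{normalform}
\eth_\delta^+=D_\delta=\partial_r+A(x)+\delta,\qquad \eth^-_\delta=D_\delta^*=-\partial_r+A(x)+\delta,
\end{equation}
with $A(x)$ self-adjoint on $\partial M$. Locally $A(x)=A_0(y)+a(y,xD_y)+O(x)$, where $D_y=-i\partial_y$. The endomorphism $a(y,\xi)$ is linear in $\xi$, has square $|\xi|^2$, and anticommutes with the symbol of $A_0$. Replacing $A(x)$ by $A_0(y)+xa(y,\xi)$ in $\eth_\delta$ gives a self-adjoint operator $N_\delta=N_\delta(y,\xi)$ on $\R_r\times F$.

\subsection{The heat kernel}

Let $\Psi$ be the algebra of smoothing operators in the small edge calculus \cite{MazzeoEdge}. Their kernels are smooth on the edge double space and vanish to infinite order at its side faces. To make this concrete, put
\[
\mu_\lambda(x,y,z)=(\lambda x,y_0+\lambda y,z).
\]
A kernel $K$ lies in $\Psi$ if it is smooth, if $K(\mu_\lambda p,\mu_\lambda(1,0,z'))$ is smooth in all variables down to $\lambda=0$, and if all derivatives decay faster than any exponential of the distance between the two points. The Taylor series in $\lambda$ is the expansion at the front face. The limit of $\mu_\lambda^*\eth_\delta$ as $\lambda\to0$ is the normal operator, which acts on $\HH^{b+1}\times F$.

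\begin{proposition}\label{heat}
For $t>0$ the operator $e^{-t\eth_\delta^2}$ lies in $\Psi$ and is smooth in $(t,\delta)$. The coefficient of $\lambda^j$ in its expansion at the front face over $y_0$ is a polynomial of weight $j$ in the Taylor coefficients of $\mu_\lambda^*\eth_\delta$ of positive order, where the coefficient of $\lambda^i$ has weight $i$. This polynomial depends only on $t$ and the normal operator. As $t\to0$, the pointwise supertrace of $e^{-t\eth^2}$ tends to $AS/\mathrm{dvol}_g$ in $C^\infty(\bM)$.
\end{proposition}

\begin{proof}
The heat kernel is constructed in \cite[\S5]{Albin}. Since we need the parameter $\delta$, we give an argument by finite propagation speed \cite{CGT}. Write $\eth_\delta^ke^{-t\eth_\delta^2}=\int\psi_{k,t}(s)e^{is\eth_\delta}\,ds$, where $\psi_{k,t}$ is a Gaussian times a polynomial. Pull back by $\mu_\lambda$ and apply this to a delta section at $(1,0,z')$.

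At time $s$ the wave is supported within distance $|s|$ of that point. The coefficients of $\mu_\lambda^*\eth_\delta$ are smooth functions of $(\lambda x,y_0+\lambda y,z,\delta)$, so on this support each of their parameter derivatives is $O(e^{C|s|})$. Duhamel's formula and the energy estimate bound each parameter derivative of the wave by $O(e^{C|s|})$ in a Sobolev norm of negative order. If the wave leaves the coordinate patch, then $\lambda^{-1}=O(e^{|s|})$ and the same bound holds, since parameter derivatives are $\lambda^{-1}$ times edge derivatives. The Gaussian absorbs these bounds, and only $|s|\ge d$ contributes at distance $d$. Elliptic regularity, with $k$ large, proves the first claim.

The Taylor coefficients in $\lambda$ of the wave are iterated Duhamel integrals, formed from the wave group of the normal operator and the Taylor coefficients of $\mu_\lambda^*\eth_\delta$. This proves the second claim. The last follows from the local index theorem, because the short time expansion of a heat kernel is local and smooth in parameters.
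\end{proof}

In particular $S(t)\to\Rint AS$ as $t\to0$.

\subsection{Symbols at the front face}

We use operator-valued symbols, as in \cite{Schulze}. With the identifications in \eqref{normalform}, the kernel of $T\in\Psi$ is locally
\[
x^{-b}\,k\Big(x,y,\frac{y-y'}x,r-r',z,z'\Big).
\]
Let $k_j$ be the $j$th Taylor coefficient of $k$ in its first argument, and let $\hat k_j$ be the Fourier transform of $k_j$ in the variable $(y-y')/x$. Define $T_j(y,\xi)$ to be the operator on $\R\times F$ with kernel $x^j\hat k_j(y,x\xi,r-r',z,z')$. For $|\xi|=1$ and $j\ge1$, the kernels of $T_j$ and $xT_0$ are, with all their derivatives,
\begin{equation}\label{kerbound}
O\big((xx')^{1/2}(1+x+x')^{-\infty}\big).
\end{equation}
Composition with $xD_y$ on the left acts on symbols as $x\xi+xD_y$. Hence
\begin{equation}\label{recursion}
(\eth_\delta T)_j=N_\delta T_j+\sum_{i=1}^jx^iQ_iT_{j-i},
\end{equation}
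where the $Q_i$ are differential operators in $(y,z)$ with coefficients polynomial in $x\xi$.

\section{Renormalization}\label{sec:ren}

\subsection{Renormalized traces}

For a locally trace class operator $T$, let $d_T\,dr$ be the push-forward of its trace density from the collar $\{r\ge r_0\}$ to the $r$-axis. Call $T$ \emph{renormalizable} if
\[
d_T=\sum_{j=0}^bd_jx^{j-b}+d',\qquad d'\in L^1(dr).
\]
Then $\RTr T$ exists and $\Res T=d_b$. Both are bounded by a multiple of
\[
\|T\|_*=\sum|d_j|+\|d'\|_{L^1}+\|1_{\{r\le r_0+1\}}T\|_1 ,
\]
where $\|\cdot\|_1$ is the trace norm. Elements of $\Psi$ are renormalizable. Fourier inversion and polar coordinates in the variable $x\xi$ give
\begin{equation}\label{resformula}
\Res T=(2\pi)^{-b}\int_B\int_{|\xi|=1}\Tr T_b(y,\xi)\,d\xi\,dy,\qquad T\in\Psi,
\end{equation}
with a partition of unity on $B$ understood.

If $T\in\Psi$, then $x^zT$ is trace class for $\operatorname{Re}z>b$. Indeed, cut $M$ into pieces of unit size. The blocks of $T$ have trace norms decaying faster than any exponential of the distance, and $x^z$ is integrable. Since $T$ is bounded, interpolation shows that
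\begin{equation}\label{schatten}
x^zT\text{ is in the Schatten class }\mathcal L^p\quad\text{if }p\ge1\text{ and }\operatorname{Re}z>b/p.
\end{equation}
The function $\Tr(x^zT)$ continues meromorphically, and near $z=0$ it equals $z^{-1}\Res T+\RTr T+O(z)$. Let $Q$ be an edge differential operator or an element of $\Psi$. From $\Tr(x^z[Q,T])=\Tr([x^z,Q]T)$ we get the usual trace defect formula (cf.\ \cite{Melrose,Albin}):
\begin{equation}\label{defect}
\Res[Q,T]=0,\qquad \RTr[Q,T]=\Res([Q,r]T).
\end{equation}

\subsection{Renormalized dimension}

The next proposition combines a commutator argument in the style of \cite{Higson} with Dixmier's method \cite{Dixmier} of deriving a smooth functional calculus from polynomial bounds on $e^{isK}$.

\begin{proposition}\label{tempered}
Let $K\in\Psi$ be self-adjoint and let $I$ be a bounded open interval. There are $C$ and $k$ such that, for all $f\in C_c^k(I)$ with $f(0)=0$, the operator $f(K)$ is renormalizable and $\|f(K)\|_*\le C\|f\|_{C^k}$.
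\end{proposition}

\begin{proof}
Choose finitely many functions $y_\alpha$ and vector fields $V_\alpha$ on $B$ with $\sum dy_\alpha\otimes V_\alpha=\mathrm{Id}$. Lift them to the collar and cut them off away from the boundary, and do the same for $X=x\partial_x$. Let the vector fields act through a connection smooth on $\bM$. Put
\[
\partial_\alpha T=[y_\alpha,T],\qquad \partial^\alpha T=[V_\alpha,T],\qquad
\cE T=[X,T]+\sum[y_\alpha,T]V_\alpha .
\]
Direct expansion gives
\begin{equation}\label{leibniz}
\cE(TT')=(\cE T)T'+T(\cE T')-\sum\partial_\alpha T\,\partial^\alpha T'.
\end{equation}
Consider kernels with respect to $\mathrm{dvol}_g$, in the coordinates $(x,y,x'/x,u,z,z')$ with $u=(y-y')/x$. Modulo terms that gain a factor of $x$, the two parts of $\cE$ act as $x\partial_x-u\partial_u-b$ and $u\partial_u+b$. Also, $y_\alpha-y_\alpha'$ vanishes at the front face, and $V_\alpha+V_\alpha'$ is tangent to the submanifold blown up to form that face. Therefore
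\begin{equation}\label{orders}
\partial^\alpha(x^j\Psi)\subset x^j\Psi,\qquad \partial_\alpha(x^j\Psi)\subset x^{j+1}\Psi,\qquad(\cE-j)(x^j\Psi)\subset x^{j+1}\Psi.
\end{equation}

The trace density of $[X,T]$ is the Lie derivative of that of $T$. Near the boundary, the trace density of $\sum[y_\alpha,T]V_\alpha$ is $\sum V_\alpha(y_\alpha)=b$ times that of $T$. So, increasing $r_0$ if necessary, $d_{\cE T}=(b-\partial_r)d_T$. With $\cE_b=(\cE-b)\cdots(\cE-1)\cE$, we obtain
\[
\prod_{j=0}^b(j-\partial_r)\,d_T=d_{\cE_bT}.
\]
Solve this equation by integrating from $r=\infty$. The inverse of $j-\partial_r$ is bounded on $L^1$ for $j>0$, and from $\langle r\rangle^{-1}L^1$ to $L^1$ for $j=0$. The resulting solution differs from $d_T$ by a combination of $1,x^{-1},\dots,x^{-b}$, which is controlled on $[r_0,r_0+1]$. Hence
\begin{equation}\label{starbound}
\|T\|_*\le C\big(\|1_{\{r\le r_0+1\}}T\|_1+\|\langle r\rangle\cE_bT\|_1\big),\qquad T\in\Psi.
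\end{equation}

A \emph{word} of weight $j_1+\dots+j_l$, with letters $K_i\in x^{j_i}\Psi$, is an expression
\[
W(s)=\int_{s_0+\dots+s_l=s}e^{is_0K}K_1e^{is_1K}\cdots K_le^{is_lK},
\]
the integral being over a simplex. We regard it as a power series in $s$ and apply $\cE$ termwise. The empty word is $e^{isK}$, and $\cE1=0$. If $W$ has weight $j$, then by \eqref{leibniz} and \eqref{orders}, $(\cE-j)W$ is a finite sum of words of weight $j+1$. Indeed, in each term either a letter is replaced by $(\cE-j_i)K_i$, or a letter $\cE K$ is inserted, or $\partial_\alpha$ and $\partial^\alpha$ fall on two different factors. Thus $\cE_be^{isK}$ is a finite sum of words of weight $b+1$.

By \eqref{schatten}, a letter of weight $j\ge1$ lies in $\mathcal L^{(b+1)/j}$, even after multiplication by $\langle r\rangle$. The commutator of $\langle r\rangle$ with any element of $\Psi$ is bounded, so $\|[\langle r\rangle,e^{isK}]\|\le C|s|$. Move $\langle r\rangle$ to the right until it meets a letter of positive weight, and apply H\"older's inequality. For a word of weight $b+1$ this gives $\|\langle r\rangle W(s)\|_1\le C\langle s\rangle^{l+1}$. The same argument shows that the power series converges in this norm. On a compact set, the trace norm of $e^{isK}-1$ is $O(|s|)$, since this operator is $K$ times an operator of norm at most $|s|$.

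Now \eqref{starbound} shows that $e^{isK}-1$ is renormalizable, with $\|e^{isK}-1\|_*$ polynomially bounded in $s$. The proposition follows from $f(K)=\frac1{2\pi}\int\hat f(s)(e^{isK}-1)\,ds$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $K$ be the restriction of $e^{-\eth^2}$ to $E^+$ or $E^-$. Since the range is closed, the spectrum of $K$ lies in $[0,q]\cup\{1\}$ for some $q<1$. The projection $P$ onto the null space of $\eth^\pm$ is therefore a smooth function of $K$ vanishing at $0$, so it is renormalizable. For large $t$ we have $K^t-P=f_t(K)$, where $f_t(v)=v_+^t\psi(v)$ and $\psi\in C_c^\infty(-1,1)$ equals $1$ on $[0,q]$. As $\|f_t\|_{C^k}=O(e^{-ct})$, Proposition~\ref{tempered} gives the result.
\end{proof}

The same proof applies to $\eth_\delta$ whenever it has closed range.

\section{The Index Theorem}\label{sec:index}

\subsection{The derivative of the supertrace}

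Put $S(\delta,t)=\RStr e^{-t\eth_\delta^2}$ and $\Theta^\pm(\delta,t)=\Res e^{-t\eth_\delta^\mp\eth_\delta^\pm}$.

\begin{lemma}\label{flux}
The functions $\Theta^+$ and $\Theta^-$ are equal. Denoting them by $\Theta$, we have
\[
\partial_tS=-\tfrac12\Res\big(\gamma\,c(dr)\,\eth_\delta e^{-t\eth_\delta^2}\big)
=\Res\big((A+\delta)e^{-tD_\delta^*D_\delta}\big)=-\frac1{2t}\,\partial_\delta\Theta .
\]
\end{lemma}

\begin{proof}
We have $\partial_tS=\RTr[\eth_\delta^+,\eth_\delta^-e^{-t\eth_\delta^+\eth_\delta^-}]$. By \eqref{defect} this equals
\[
\Res(D_\delta^*e^{-tD_\delta D_\delta^*})=\Res(D_\delta^*e^{-tD_\delta^*D_\delta}).
\]
It is real, so it also equals $\Res(D_\delta e^{-tD_\delta^*D_\delta})$. Averaging gives the first two formulas. The third follows for $\Theta^+$ from Duhamel's formula, the trace property of $\Res$, and $\partial_\delta(D_\delta^*D_\delta)=2(A+\delta)$.

The derivatives of $\Theta^+-\Theta^-$ in $t$ and $\delta$ are residues of commutators, so this difference is constant. Letting $t\to0$ at $\delta=0$, we see that it is the coefficient of $\log(1/\varepsilon)$ in $\int_{x>\varepsilon}AS$. After parallel transport in $x$, the connections on ${}^eT\bM$ and $E$ form a path of compatible connections over $\partial M$, with coefficients in $x^{-1}C^\infty$. Since $AS$ is a Chern--Weil form, its integral over $\{\varepsilon\le x\le x_1\}$ is the Chern--Simons integral between the two ends of this path. That integrand is polynomial in the coefficients and their tangential derivatives. So the integral has a Laurent expansion in $\varepsilon$, with no logarithm.
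\end{proof}

By Proposition~\ref{heat}, $S'(t)$ is thus the integral over $B$ of a density determined by finitely many derivatives of the geometry along each fiber.

\subsection{The model problem}

Assume (H1) and (H2), and let $|\xi|=1$. Let $H^s$ be the space of sections $u$ on $\R\times F$ such that $x^i\partial_r^j\partial_z^\alpha u\in L^2$ for $i+j+|\alpha|\le s$, and let $\cS=\bigcap H^s$. The elliptic estimates, with $x$ counted as a derivative, show that $H^s$ is the domain of $N_\delta^s$. Put $\tx=x/(1+x)$, and let $\chi(x)$ be a cutoff equal to $1$ near $x=0$. By (H1) we can fix $0<\epsilon<\frac12$ smaller than the modulus of every nonzero eigenvalue of every $A_0(y)$.

At the end $r\to-\infty$ the term $xa$ is confining. At the other end, $N_\delta$ is an exponentially small perturbation of a translation invariant operator. The standard theory of cylindrical ends \cite[Chapter 5]{Melrose} gives the following facts.
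\begin{itemize}
\item The map $N_\delta:\tx^\alpha H^{s+1}\to\tx^\alpha H^s$ is Fredholm unless $\alpha$ or $-\alpha$ is an eigenvalue of $A_0+\delta$. Its null vectors decay rapidly as $x\to\infty$.
\item A null vector of $N_0$ in $\tx^{-\epsilon}H^0$ equals $\chi\cdot(\varphi,\varphi')$ modulo $\tx^\epsilon\cS$, with $\varphi,\varphi'\in\ker A_0$.
\end{itemize}

\begin{lemma}\label{weighted}
For $0<\delta<\epsilon$, the operators $\eth_\delta^-$ and $\eth_{-\delta}^+$ have closed range and finite dimensional null space. In particular $\eth_\delta$ and $\eth_{-\delta}$ have closed range.
\end{lemma}

\begin{proof}
The model of $\eth^-_\delta=x^{-\delta}\eth^-x^\delta$ is Fredholm from $H^1$ to $H^0$. If $v$ is a null vector, then $x^\delta v$ is an $L^2$ null vector of $N_0$, so $v=0$ by (H2). The model is therefore bounded below, uniformly for $|\xi|=1$. Translation in $r$ extends this to all $\xi\ne0$. By Plancherel's theorem, the normal operator is bounded below from $H^1_e$ to $L^2$.

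By perturbation, $\eth_\delta^-$ is bounded below on sections supported near any one boundary fiber. Take a partition of unity on $\bM$ which, near the boundary, is constant on the fibers. Its differentials are $O(x)$, so
\[
\|v\|_{H^1_e}\le C\big(\|\eth_\delta^-v\|+\|xv\|\big).
\]
The last term is compact, which proves the claim. The argument for $\eth^+_{-\delta}$ is the same.
\end{proof}

For $|\kappa|<\epsilon$, let $\cO_\kappa=\tx^\epsilon\cS\oplus\chi x^\kappa C^\infty(F)$. We use this decomposition to identify the spaces $\cO_\kappa$ with one another. Note that $x\cO_\kappa\subset\tx^\epsilon\cS$. For real $\kappa>|\delta|$, the identity
\begin{equation}\label{factor}
(N_\delta-\delta-\kappa\gamma)(N_\delta+\delta-\kappa\gamma)=N_\delta^2+\kappa^2-\delta^2
\end{equation}
shows that the self-adjoint operator $N_\delta-\delta-\kappa\gamma$ has a bounded inverse $G$.

\begin{lemma}\label{outgoing}
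The operator $G$ extends to a neighborhood of $(\delta,\kappa)=(0,0)$ in $\R\times\mathbb C$ as a map $\tx^\epsilon\cS\to\cO_\kappa$, holomorphic in $\kappa$ and smooth in $(y,\xi,\delta)$. The same holds for its transpose.
\end{lemma}

\begin{proof}
If $\varphi\in\ker A_0$, then $x^\kappa(\varphi,\varphi)$ is annihilated by $N_\delta-\delta-\kappa\gamma$ with the term $xa$ omitted. So we have a Fredholm family
\[
N_\delta-\delta-\kappa\gamma:\ \tx^\epsilon H^{1}\oplus\{\chi x^\kappa(\varphi,\varphi):\varphi\in\ker A_0\}\longrightarrow\tx^\epsilon H^0 .
\]
It is holomorphic in $\kappa$ and, by (H1), smooth in $y$. We show that it is invertible at $(\delta,\kappa)=(0,0)$.

Let $(u,v)\in\tx^{-\epsilon}H^0$ be a null vector of $N_0$, with limit $(\varphi,\varphi')$ at $r=\infty$. The equations give $\partial_r\langle u,v\rangle_{L^2(F)}=0$. Letting $r\to\pm\infty$ we find $\langle\varphi,\varphi'\rangle=0$. Thus if $\varphi=\varphi'$, then $(u,v)\in L^2$, and it vanishes by (H2). This proves injectivity.

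An element of the annihilator of the range is also a null vector in $\tx^{-\epsilon}H^0$. Pairing it with $N_0\chi(\psi,\psi)$ and integrating by parts gives $\langle\psi,\varphi'-\varphi\rangle=0$ for all $\psi\in\ker A_0$. So again $\varphi=\varphi'$, and the element vanishes.

The family is therefore invertible near $(0,0)$, uniformly in $(y,\xi)$ by compactness. By elliptic regularity the inverse maps $\tx^\epsilon\cS$ to $\cO_\kappa$. For real $\kappa>|\delta|$ we have $\cO_\kappa\subset H^1$, so the inverse is $G$. For these $\kappa$ the transpose of $G$ is its complex conjugate, which has the same kind of continuation.
\end{proof}

\subsection{Large time}

The following is the key step. The term $\Theta$ inherits no singularity from the infinite dimensional null space of $\eth_\delta$, because $\Theta^+=\Theta^-$.

\begin{proposition}\label{largetime}
There is a smooth function $\Lambda_0(\delta)$, defined near $0$, such that $\Theta(\delta,1+t)=e^{-t\delta^2}\vartheta(\delta,t)$ with
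\[
\vartheta=\frac{\Lambda_0(\delta)}{\sqrt{4\pi t}}+O(t^{-3/2}),\qquad \partial_\delta\vartheta=O(t^{-1/2}),
\]
uniformly for $t\ge1$ and small $\delta$.
\end{proposition}

\begin{proof}
\emph{Step 1: the Laplace transform.} Let $H_j(t)$ be the symbols of $e^{-t\eth_\delta^2}$. Then $H_0=e^{-tN_\delta^2}$. Applying \eqref{recursion} twice gives
\[
(\partial_t+N_\delta^2)H_j=-\sum_{i=1}^jx^iL_iH_{j-i},
\]
where the $L_i$ are differential operators with coefficients polynomial in $x$. By \eqref{kerbound} and $\epsilon<\frac12$, the kernels of $xH_0(1)$ and of $H_j(1)$, $j\ge1$, lie in the completed projective tensor product $\tx^\epsilon\cS\ot\tx^\epsilon\cS$.

The operator $e^{-tN_\delta^2}$ and its derivatives in $(y,\delta)$ are polynomially bounded on $\cS$. By Duhamel's formula, starting at $t=1$, the kernels of $xH_0(t)$ and $H_j(t)$ grow at most polynomially in $\cS\ot\cS$. The trace is continuous on this space. For $\operatorname{Re}p>0$ we may therefore put
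\[
M_j=\int_0^\infty e^{-tp}H_j(1+t)\,dt,\qquad \rho(\delta,p)=\int_0^\infty e^{-tp}\,\Theta(\delta,1+t)\,dt .
\]
The formal sum $M=\sum M_j$ solves $(\eth_\delta^2+p)M=H(1)$ in the sense of \eqref{recursion}. Formula \eqref{resformula}, applied to either diagonal block of $M_b$, gives $\rho$. Solving recursively with $(N_\delta^2+p)^{-1}$, we see that $\rho$ extends holomorphically to $p\notin(-\infty,0]$. Both $\rho$ and $\partial_\delta\rho$ are $O(|p|^{-1})$ at infinity in $|\arg p|\le\frac78\pi$.

\emph{Step 2: continuation in $\kappa$.} Put $p=\kappa^2-\delta^2$, at first with $\kappa>|\delta|$ real, and let $\widetilde M=(\eth_\delta+\delta-\kappa\gamma)M$. The identity \eqref{factor} holds for $\eth_\delta$ as well, so $(\eth_\delta-\delta-\kappa\gamma)\widetilde M=H(1)$. That is,
\[
\widetilde M_0=H_0(1)G,\qquad \widetilde M_j=G\Big(H_j(1)-\sum_{i=1}^jx^iQ_i\widetilde M_{j-i}\Big).
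\]
Here we used that $G$ commutes with $N_\delta^2$. Lemma~\ref{outgoing}, applied in the right variable, continues $x\widetilde M_0$ to a neighborhood of $(0,0)$ with values in $\tx^\epsilon\cS\ot\cO_\kappa$. The operators $x^iQ_i$ map $\cO_\kappa$ to $\tx^\epsilon\cS$. Applying the lemma in the left variable, we find by induction that each $\widetilde M_j$ with $j\ge1$ continues with values in $\cO_\kappa\ot\cO_\kappa$. These continuations are holomorphic in $\kappa$ and smooth in the other parameters.

The trace on $\cO_\kappa\ot\cO_\kappa$ is holomorphic near $\kappa=0$ except for one term. This is a multiple of $\int\chi^2x^{2\kappa}\,dr$, which has a simple pole at $\kappa=0$. The diagonal blocks of $\widetilde M$ are $\delta\mp\kappa$ times those of $M$. Hence both $\kappa(\delta-\kappa)\rho$ and $\kappa(\delta+\kappa)\rho$ extend holomorphically in $\kappa$ and smoothly in $\delta$. The same is then true of $U=\kappa^2\rho$ and $V=\kappa\delta\rho$. Since $\delta U=\kappa V$, we have $U(\delta,0)=0$ for $\delta\ne0$, and by continuity for $\delta=0$. Thus
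\[
\Lambda(\delta,\kappa)=2\kappa\,\rho(\delta,\kappa^2-\delta^2)
\]
is holomorphic in $\kappa$ and smooth in $\delta$ near $(0,0)$.

\emph{Step 3: inversion.} Let $\Gamma$ consist of the two rays $\arg\kappa=\pm\frac38\pi$, oriented upward. Steps 1 and 2 allow us to deform the contour of the inverse Laplace transform to the image of $\Gamma$. This gives $\Theta(\delta,1+t)=e^{-t\delta^2}\vartheta$ with
\[
\vartheta(\delta,t)=\frac1{2\pi i}\int_\Gamma e^{t\kappa^2}\Lambda(\delta,\kappa)\,d\kappa .
\]
The functions $\Lambda$ and $\partial_\delta\Lambda$ are bounded on $\Gamma$. Expand $\Lambda$ at $\kappa=0$. The constant term contributes $\Lambda(\delta,0)(4\pi t)^{-1/2}$, the linear term contributes zero, and the remainder contributes $O(t^{-3/2})$. We take $\Lambda_0(\delta)=\Lambda(\delta,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Proposition~\ref{largetime} shows that ${}^Rh$ exists and equals $\Lambda_0(0)$. Together with Lemma~\ref{flux} it gives
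\[
\partial_tS(\delta,1+t)=\frac{e^{-t\delta^2}(2t\delta\vartheta-\partial_\delta\vartheta)}{2(1+t)}
=\Lambda_0(\delta)\frac{\delta e^{-t\delta^2}}{\sqrt{4\pi t}}+R(\delta,t).
\]
Here $R$ is continuous, and is $O(t^{-3/2})$ uniformly in $\delta$. At $\delta=0$ we conclude that $S(\infty)=\lim S(t)$ exists and that $S(t)-S(\infty)=O(t^{-1/2})$.

For small $\delta\ne0$, Lemma~\ref{weighted} and part (a) give $S(\delta,\infty)=\RInd(\eth_\delta)$. Integrate the last display over $t\ge1$ and let $\delta\to0^\pm$. The value $S(\delta,2)$ is continuous in $\delta$, and so is the integral of $R$, by dominated convergence. Since $\int_1^\infty\delta e^{-t\delta^2}(4\pi t)^{-1/2}\,dt\to\pm\frac12$, we obtain
\[
\RInd_\pm(\eth)=S(\infty)\pm\tfrac12{}^Rh .
\]
Finally, $S(\infty)=\Rint AS-\frac12{}^R\eta$ by the definition of ${}^R\eta$.
\end{proof}

\subsection{The classical operators}

We use Donnelly's theorem \cite{Donnelly}. If $b$ is even, $\HH^{b+1}$ has no $L^2$ harmonic forms. If $b$ is odd, they occur only in the middle degree, and $0$ is isolated in the spectrum of the Hodge Laplacian.

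\begin{proof}[Proof of Corollary~\ref{classical}]
\emph{The spin Dirac operator.} The normal operator is the Dirac operator of the product $\HH^{b+1}\times F$, twisted by a bundle from $F$. So $A_0$ is a sum of copies of plus or minus the vertical Dirac operator, and it anticommutes with $a$. Thus the proviso is (H1). Also
\[
\|(\pm\partial_r+A_0+xa)u\|^2=\|(\pm\partial_r+xa)u\|^2+\|A_0u\|^2 .
\]
A null vector must therefore be $e^{\pm xa}u_0$ with $u_0$ independent of $r$, and this is not in $L^2$ unless $u_0=0$. So (H2) holds.

\emph{The operator $d+d^*$, $b$ even.} On $y$-independent forms on $\HH^{b+1}\times F$ of degree $k$ in $dy$, the Laplacian becomes $-\partial_r^2+(k-b/2)^2+\Delta_F$ once the density is absorbed. This is $-\partial_r^2+A_0^2$, so (H1) follows from Hodge theory on $F$. Rotations and dilations make all the operators $N_0(y,\xi)$ with fixed $y$ and $\xi\ne0$ unitarily equivalent. If one had a null vector, superposition would give an $L^2$ harmonic form on $\HH^{b+1}\times F$. So (H2) holds.

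\emph{The operator $d+d^*$, $b$ odd.} It suffices to show that $d$ has closed range. A neighborhood of a boundary fiber is quasi-isometric to $\Omega\times F\subset\HH^{b+1}\times F$, where $\Omega$ is a Euclidean half-ball. Let $v\in\operatorname{dom}d$ be supported where a fixed cutoff $\psi(x,y)$ on $\Omega$ equals $1$. The Hodge decomposition on $\HH^{b+1}\times F$ gives
\[
v=v_1+d\beta_0+\sum\alpha_l\wedge\omega_l,\qquad \|v_1\|\le C\|dv\|,\quad\|\beta_0\|_{H^1_e}\le C\|v\|.
\]
Here the $\omega_l$ are a basis of harmonic forms on $F$, and the $\alpha_l$ are closed $L^2$ forms of middle degree on $\HH^{b+1}$.

In the middle degree the hyperbolic and Euclidean $L^2$ norms agree. On $\Omega$ we can write $\alpha_l=d\beta_l$, where $\alpha_l\mapsto\beta_l$ is bounded from Euclidean $L^2$ to Euclidean $H^1$ \cite{CM}. Put $\beta=\beta_0+\sum\beta_l\wedge\omega_l$. The map $v\mapsto d\psi\wedge\beta$ is compact on $L^2$. For $\beta_0$ this is because $|d\psi|_g=O(x)$. For $\beta_l$ it follows from Rellich's lemma, as $d\psi\wedge\beta_l$ again has middle degree. Since
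\[
v=\psi v_1+d(\psi\beta)-d\psi\wedge\beta,
\]
the distance in $L^2(M)$ from $v$ to $\ker d$ is at most $C\|dv\|$ plus a compact term.

Now let $u\in\operatorname{dom}d$ be orthogonal to $\ker d$. Then $d^*u=0$, so $\|u\|_{H^1_e}\le C(\|u\|+\|du\|)$. Apply the preceding estimate to the pieces of $u$ under a partition of unity as in Lemma~\ref{weighted}. We get $\|u\|_{H^1_e}\le C\|du\|+\|Ku\|$ with $K:H^1_e\to L^2$ compact. Hence $d$ has closed range.
\end{proof}

\section{The Gauss-Bonnet Theorem}\label{sec:GB}

As in \cite[\S7.1]{Albin}, we use Chern's formula on the truncated manifold,
\begin{equation}\label{chern}
\int_{x\ge\varepsilon}\Pff+\int_{x=\varepsilon}\mathrm{Ch}=\chi(M),
\end{equation}
where $\mathrm{Ch}$ is a polynomial in the curvature and the second fundamental form.

\subsection{Parity}

The next argument adapts the evenness arguments of \cite{Graham,Albin,AlbinCurv} to edge metrics.

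\begin{lemma}\label{parity}
Let $b$ be odd. Let $q$ be one of the following functions: $\mathrm{Ch}$; the pointwise supertrace of $c(dr)\eth_{GB}e^{-t\eth_{GB}^2}$; or the pointwise trace of the heat kernel of the untwisted spin Dirac operator on an asymptotically hyperbolic manifold. Let $[q]$ be the constant term in the expansion of $\int_{x=\varepsilon}q$. If $g$ is even to order $b$, then $[q]=0$. If $g$ is asymptotically hyperbolic and even to order $b-1$, then $[q]$ is a universal multiple of $\int\tr h_b$, the factor depending only on $b$ and $t$.
\end{lemma}

\begin{proof}
The value of $q$ at $(\lambda,y_0,z)$ is its value for the metric $\mu_\lambda^*g$ at $(1,0,z)$. By Proposition~\ref{heat}, its Taylor series in $\lambda$ is determined, order by order, by that of $\mu_\lambda^*g$. If $x^2g_x$ is even in $x$, then the substitution $\lambda\mapsto-\lambda$ has the same effect on the series of $\mu_\lambda^*g$ as the reflection $y\mapsto-y$. This reflection fixes $(1,0,z)$, and $q$ does not depend on an orientation. So the series of $q$ is even. The density $x^b\,\mathrm{dvol}_{g_x}$ is even too, and their product has no $x^b$ term.

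In the second case the only odd term that matters is $x^bh_b$. It has weight $b$, so it enters the $x^b$ coefficient linearly and without derivatives. By orthogonal invariance it enters through its trace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{GB}(i)]
Lemmas~\ref{flux} and~\ref{parity} give $S'(t)=0$. Lemma~\ref{parity} and \eqref{chern} give $\Rint\Pff=\chi(M)$. Now apply Corollary~\ref{classical}.
\end{proof}

\subsection{The first odd term}

\begin{proof}[Proof of Theorem~\ref{GB}(ii)]
Here $b=m-1$. By Lemma~\ref{parity}, formula \eqref{chern} and Theorem~\ref{main}(a), both $\RInd(\eth_{GB})-\chi(M)$ and $\Rint\Pff-\chi(M)$ are universal multiples of $\int\tr h_b$. We find the constants from two examples. Let $p_m=2(-1)^{m/2}/\vol(\mathbb S^m)$ be the Pfaffian of $\HH^m$, and let $V=\vol(\partial M,h_0)$.

First take an end $dr^2+f(r)^2|dy|^2$ over a flat torus. There
\[
\Pff=p_m\,f''(f')^{b-1}\,dr\,dy .
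\]
For $f=x^{-1}$, part (i) applies. Change $f$ to $x^{-1}(1+\beta x^b)$ for large $r$, so that $\tr h_b=2b\beta$. Then $\Rint\Pff$ changes by $p_mV/b$ times the constant term of $(f')^b$, that is, by $-p_m(b-1)\beta V$. This equals $-(m-2)\tau$.

Next write the metric of $\HH^m$ as $g_0=u^{-2}(du^2+k_u)$, with $k_u=(1-u^2/4)^2g_{\mathbb S^{b}}$. The pointwise supertrace of the projection onto $L^2$ harmonic forms is constant, by homogeneity. Part (i) shows that its renormalized integral and that of $\Pff$ are both $1$, so the constant is $p_m$. Near the boundary define $x$ by $u=x+\alpha x^m$, and let $g$ be a metric conformal to $g_0$ which there equals
\[
x^{-2}\big(dx^2+(du/dx)^{-2}k_u\big).
\]
It is even to order $m-2$ and has $\tr h_b=-2mb\alpha$.

The metric $g$ is quasi-isometric to $g_0$, so it too has no $L^2$ harmonic forms outside the middle degree. In the middle degree, the $L^2$ harmonic forms and the trace density of the projection onto them are conformally invariant. So $\RInd(\eth_{GB})$ is $p_m$ times the finite part of the $g_0$-volume of $\{u>\varepsilon+\alpha\varepsilon^m\}$. The volume of $\{u>\varepsilon\}$ has leading term $V\varepsilon^{-b}/b$, so this finite part is the renormalized volume of $g_0$ minus $\alpha V$. Therefore $\RInd(\eth_{GB})=1-p_m\alpha V=\chi(M)+\tau/m$.
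\end{proof}

\subsection{Bases of even dimension}

\begin{proof}[Proof of Theorem~\ref{GB}(iii)]
Let $W$ be a ball of even dimension $m-b$, with a metric $g_W$ that has a cylindrical end over the round sphere. Take $M=W\times\R^b/\mathbb Z^b$ and $g=g_W+x^{-2}|dy|^2$. The end is locally $\HH^{b+1}\times\mathbb S^{m-b-1}$. By Proposition~\ref{heat}, the boundary integrals in Lemma~\ref{flux} and \eqref{chern} are multiples of $\varepsilon^{-b}$ to all orders. So $S'(t)=0$ and $\Rint\Pff=\chi(M)=0$.

Decompose the $L^2$ harmonic forms into Fourier modes on the torus. Each mode solves an equation with a cylindrical end and limit $\pm\partial_r+A_0$. So it lies in $x^\delta L^2$ for every $0<\delta<\epsilon$. By Lemma~\ref{weighted}, only finitely many modes occur. Replace the lattice by $k^{-1}\mathbb Z^b$ with $k$ large. Then all $L^2$ harmonic forms are independent of $y$.

The forms $dy^I\wedge u$ with fixed $I$, $|I|=j$, make up the $L^2$ de Rham complex of $W$ with weight $x^{2j-b}$. Its harmonic space is $H^*(W)$ if $j>b/2$, is $H^*(W,\partial W)$ if $j<b/2$, and is the image of the latter in the former if $j=b/2$. See \cite[\S4]{APS} and \cite[Chapter 6]{Melrose}; compare also \cite{HM}. These spaces have Euler characteristics $1$, $1$ and $0$. Hence
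\[
\RInd(\eth_{GB})=\sum_{j\ne b/2}(-1)^j\binom bj=-(-1)^{b/2}\binom b{b/2}.\qedhere
\]
\end{proof}

\section{Conformally Compact Manifolds with Umbilic Boundary}

We use the invariance theory of Gilkey and of Atiyah, Bott and Patodi \cite{Gilkey,ABP}, applied at the front face instead of at $t=0$.

\begin{proof}[Proof of Theorem~\ref{umbilic}]
Here $b=m-1$ is odd. Let $q$ be the pointwise supertrace of either $e^{-t\eth^2}$ or $c(dr)\eth e^{-t\eth^2}$. It is enough to show that $q=O(x^{b+1})$. For the first operator this gives integrability, and for the second it gives $S'(t)=0$ by Lemma~\ref{flux}.

Fix $y_0\in\partial M$ and normal coordinates for $h_0$ centered there. Choose a frame for the twisting bundle that is parallel along $\partial_x$ and along the rays from $y_0$ in the boundary. Let $\omega_i\,dy^i$ be the connection form. By Proposition~\ref{heat}, the coefficient $q_j$ of $x^j$ in $q$ at $y_0$ is a polynomial of weight $j$ in the variables
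\[
\partial_x^k\partial_y^\alpha h_{il}\quad(\text{of weight }k+|\alpha|\ge1),\qquad
\partial_x^k\partial_y^\alpha\omega_i\quad(\text{of weight }k+|\alpha|+1).
\]
Our choices make $\partial_yh$ and $\omega$ vanish at $(0,y_0)$.

Reversing the orientation changes the sign of $\gamma$, so $q_j$ transforms under $O(b)$ by the determinant. By Weyl's theorem, it is a linear combination of contractions in which $b$ indices are alternated and the others are contracted in pairs. The variables are symmetric in $(i,l)$ and in the $y$-derivatives. So, in a nonzero term, each factor carries at most one alternated index if $\alpha=0$, and at most two otherwise. For every variable that does not vanish, this number is at most its weight. Hence $q_j=0$ for $j<b$.

For $j=b$, equality must hold for each factor. The factors are then among $\partial_y^2h_0$, $\partial_y\omega$, $\partial_yh_1$ and $h_1$. Moreover, each symmetric group of indices contains exactly one alternated index, and both indices of $\partial_y\omega$ are alternated. The first three kinds of factor have weight $2$ and $b$ is odd, so some factor is $h_1$. One index of this factor is alternated. The other is contracted with an index in a symmetric group of another factor. Since $h_1$ is a multiple of the identity, the result is to alternate two indices of that symmetric group. So the term vanishes, and $q_b=0$.
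\end{proof}

\begin{proof}[Proof of Corollary~\ref{PE}]
We take $x$ to be a geodesic defining function, so that $h_1=0$ by \cite{Graham}. Apply Theorem~\ref{umbilic} and Corollary~\ref{classical} to the signature operator. Forms outside the middle degree make no contribution to the pointwise supertrace. The two renormalized dimensions exist by Proposition~\ref{tempered}, and their difference is $\int L$.

Pontryagin forms are conformally invariant, so this integral can be computed with $x^2g$. For that metric the boundary is totally geodesic. The transgression term in the signature theorem \cite{APS,Gilkey} therefore vanishes, and $\int L=\operatorname{sign}(M)+\eta(\partial M,h_0)$.

For the spin Dirac operator, $\Theta(0,t)=\frac12\Res e^{-t\eth^2}$ vanishes by Lemma~\ref{parity}, since $\tr h_{m-1}=0$. So ${}^Rh=0$, and the claim follows from Theorems~\ref{main}(b) and~\ref{umbilic}.
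\end{proof}

\section{Fibrations over a Circle}\label{sec:circle}

Let $B$ be a circle with arclength $y$. Let $g$ be of product type, with $g_F$ vanishing on a horizontal distribution. Twist the spin Dirac operator by a connection which, near the boundary, is pulled back from $\partial M$ apart from a term $i\theta\,dy/x$, with $\theta\in\R$ constant. Trivialize the bundle of fiberwise sections locally by its unitary connection \cite{BF}. Then
\[
A(x)=\sigma(xD_y+\theta)+\Phi(y),
\]
where $\Phi$ is the vertical Dirac operator and $\sigma$ is its grading.

\begin{proposition}\label{circle}
For all $t>0$,
\[
S'(t)=\frac1{4\pi i}\int_B\Tr\big(\sigma\Phi\Phi'e^{-t\Phi^2}\big)\,dy .
\]
\end{proposition}

The right side is the integrand in the Bismut--Freed formula for the adiabatic limit of the eta invariant \cite{BF}.

\begin{proof}
We compute $\Res(Ae^{-tD^*D})$, with $D=D_0$, from \eqref{resformula}. We have
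\[
D^*D=-\partial_r^2+(xD_y+\theta)^2+x\sigma D_y+\Phi^2-ix\sigma\Phi'.
\]
For $\xi=\pm1$ put $L_\sigma=-\partial_r^2+(x\xi+\theta)^2+\sigma x\xi$. The first two symbols of the heat operator are $H_0(t)=e^{-tL_\sigma}e^{-t\Phi^2}$ and
\[
H_1(t)=-\int_0^tH_0(s)\big[x(2x\xi+2\theta+\sigma)D_y-ix\sigma\Phi'\big]H_0(t-s)\,ds .
\]
We need the trace of $(\sigma(x\xi+\theta)+\Phi)H_1+x\sigma D_yH_0$. Terms that anticommute with $\sigma$ have no trace. The other terms containing $D_y$ contribute multiples of $\Tr(\sigma^k(\Phi^2)'e^{-t\Phi^2})$, $k=0,1$, with coefficients independent of $y$. These integrate to zero over $B$.

One term is left. In it we use $\Phi L_\sigma=L_{-\sigma}\Phi$ and
\[
\int_0^te^{-sL_{-\sigma}}\,x\,e^{-(t-s)L_\sigma}\,ds=\tfrac12\sigma\xi\,(e^{-tL_{-\sigma}}-e^{-tL_\sigma}).
\]
Its trace is $\frac12\xi J_\xi(t)\Tr(i\Phi\sigma\Phi'e^{-t\Phi^2})$, where $J_\xi(t)=\Tr(e^{-tL_{-1}}-e^{-tL_{1}})$ is a trace on $L^2(\R)$.

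Now $L_1=Y^*Y$ and $L_{-1}=YY^*$ for $Y=\partial_r+x\xi+\theta$. So $J_\xi'(t)$ is a boundary term at $r=\infty$, where $Y$ tends to $\partial_r+\theta$, and it does not depend on $\xi$. Thus $J_1-J_{-1}$ is constant in $t$. Letting $t\to0$, its value is
\[
\lim_{t\to0}\sum_{\xi=\pm1}\frac{2t}{\sqrt{4\pi t}}\int_0^\infty e^{-t(x\xi+\theta)^2}\,dx=1 .
\]
The proposition follows from \eqref{resformula} and Lemma~\ref{flux}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Let $M$ be the product of the flat torus $F=\R^2/2\pi\mathbb Z^2$, with its trivial spin structure, and a disc whose metric near the boundary is $(dx^2+dy^2)/x^2$, $y\in\R/2\pi\mathbb Z$. On the trivial line bundle take a connection which near the boundary is
\[
d+i\big(w_1(y)\,dz_1+w_2(y)\,dz_2+\theta\,dy/x\big),\qquad w_1+iw_2=w(y)=\beta(y)e^{-i/y}.
\]
Here $\beta$ is smooth on $[0,2\pi]$, vanishes to infinite order at the endpoints, and satisfies $0<\beta\le\frac12$ between them. Then $w$ is smooth on the circle.

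If $\theta=0$, then (H2) holds by the proof of Corollary~\ref{classical}. If $\theta\ne0$, then $A_0^2=\theta^2+\Phi^2$ is invertible, so (H1) holds. In either case, Proposition~\ref{circle} and Fourier series on $F$ give, with a sign depending on the orientation,
\begin{align*}
\pm2\pi S'(t)&=\sum_{n\in\mathbb Z+i\mathbb Z}\int_0^{2\pi}\operatorname{Im}\big(\overline{(w+n)}\,w'\big)e^{-t|w+n|^2}\,dy\\
&=\int_0^{2\pi}\frac{\beta^2}{y^2}\,e^{-t\beta^2}\,dy+O(e^{-t/4}).
\end{align*}
The integral of the main term over $1\le t\le T$ is $\int_0^{2\pi}(e^{-\beta^2}-e^{-T\beta^2})\,y^{-2}\,dy$. By monotone convergence it tends to infinity with $T$. So $|S(t)|\to\infty$.
\end{proof}

\end{document}
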